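\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\bX}{\mathbf X}
\newcommand{\hk}{\mathcal H_K}
\newcommand{\lam}{\lambda}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\diag}{\operatorname{diag}}

\title{The optimal accuracy of pointwise Radon--Nikodym differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately a point value of a Radon--Nikodym derivative can be recovered from two samples when the derivative and the sections of a reproducing kernel obey general source conditions. For index functions $t^\eta$ and $t^\varsigma$, and the smaller sample size $N$, the known order $N^{-(\eta+\varsigma)/(2\eta+2-2\varsigma)}$ is improved to $N^{-(\eta+\varsigma)/(2\eta+1)}$. The new order is minimax optimal for all $\eta>-\varsigma$, which includes derivatives outside the reproducing kernel Hilbert space. For general index functions we need no operator monotonicity, and the upper and lower bounds agree in both sample sizes and in the confidence level. Outside the Hilbert space one logarithmic side condition appears, and we prove that it cannot be removed. We also show that the usual regularization of the empirical equation can reach the optimal order only if $\eta+2\varsigma\ge1/2$.
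\end{abstract}

\section{Introduction}

The subject of this paper is the recovery of point values of a Radon--Nikodym derivative $\beta=dq/dp$ from $n$ observations of $p$ and $m$ observations of $q$, by regularization in a reproducing kernel Hilbert space (RKHS). Such values serve as weights in covariate shift adaptation and as scores in outlier detection \citep{sugiyama2012}. We write $N=\min\{m,n\}$.

Continuing the work of \citet{kanamori2012} and \citet{gizewski2022}, \citet{nzp} described the smoothness of $\beta$ by an index function $\varphi$ and the capacity of the RKHS by an index function $\xi$. For $\varphi(t)=t^\eta$, $\eta>0$, and $\xi(t)=t^\varsigma$, $0<\varsigma\le1/2$, their main theorems give the orders
\begin{equation}\label{old}
N^{-\frac{\eta}{2\eta+2-2\varsigma}}\ \text{ in the RKHS},\qquad
N^{-\frac{\eta+\varsigma}{2\eta+2-2\varsigma}}\ \text{ for point values}.
\end{equation}
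Other recent studies of kernel methods measure the error globally, by a Bregman divergence \citep{zellinger2023,gruber2024}, in $L_2$ \citep{liu2026a}, or in the RKHS \citep{liu2026b}. We know of no improvement of the pointwise order in \eqref{old}. Optimal pointwise rates for density ratios were obtained by \citet{holzmann2026} with local polynomials, for H\"older classes and under local bounds on the Lebesgue density of $p$. Linear functionals have also been studied in white noise \citep{gp2000} and in kernel regression \citep{lsy2023,tuo2024}. Our problem has an additional difficulty: the sample from $p$ both produces noise and defines the operator that has to be inverted.

We show that the optimal order at a point is
\begin{equation}\label{new}
N^{-\frac{\eta+\varsigma}{2\eta+1}},\qquad \eta>-\varsigma,
\end{equation}
which is faster than \eqref{old} whenever $\varsigma<1/2$. Theorems \ref{thm:main} and \ref{thm:lower} give matching upper and lower bounds for general index functions. Under the assumptions of \citet{nzp} nothing further is required, and $\varphi,\xi$ need not be known, up to an iterated logarithm (Theorem \ref{thm:adapt}). For $\beta$ outside the RKHS we need the rate to be below a small multiple of $(\log N)^{-1/2}$. Proposition \ref{prop:log} shows that this restriction is sharp up to the constant.

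Two further questions are settled. First, the pointwise bound in \eqref{old} holds for all points simultaneously. We prove that in this form it cannot be improved in general, while for H\"older continuous kernels on bounded sets the order \eqref{new} holds simultaneously, with $N/\log N$ in place of $N$. Second, our estimators are not of the form used by \citet{nzp}. Theorem \ref{thm:plugin} shows that a change is necessary exactly when $\eta+2\varsigma<1/2$.

\section{Assumptions and auxiliaries}

Let $p,q$ be probability measures on $\bX\subset\R^d$ with $dq=\beta\,dp$ and $\beta$ bounded. We observe independent i.i.d.\ samples $x_1,\dots,x_n$ from $p$ and $x'_1,\dots,x'_m$ from $q$. Let $K$ be a continuous positive definite kernel, scaled so that $K(x,x)\le1$, and put $K_x=K(\cdot,x)$. The symbols $\norm{\cdot}$ and $\ip{\cdot,\cdot}$ refer to its RKHS $\hk$, while $\norm{\cdot}_p$ is the norm of $L_2(p)$ and $\norm{\cdot}_\infty$ is the supremum over $\bX$. With $Z_i=K_{x_i}\otimes K_{x_i}$, define
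\[
T=\int K_x\otimes K_x\,dp,\quad \hat T=\frac1n\sum_{i=1}^nZ_i,\quad
\mu=\int K_x\,dq,\quad \hat\mu=\frac1m\sum_{j=1}^mK_{x'_j},\quad T_\lam=T+\lam I.
\]
Then $0\preceq T\preceq I$ and $\ip{Tf,f}=\norm f_p^2$. If $\beta\in\hk$, it solves $T\beta=\mu$. As in \citet{pauwels2018} and \citet{nzp}, capacity is measured through the regularized Christoffel function,
\[
C_\lam(x)=\ip{K_x,T_\lam^{-1}K_x},\qquad
\cN_\infty(\lam)=\sup_xC_\lam(x),\qquad
\cN(\lam)=\int C_\lam\,dp=\operatorname{tr}(TT_\lam^{-1}).
\]
Bounding variances by second moments, we obtain for fixed $w,f\in\hk$
\begin{align}
\E\ip{w,\hat\mu-\mu}^2&\le\frac{\norm\beta_\infty\norm w_p^2}m,&
\E\ip{w,(\hat T-T)f}^2&\le\frac{\norm f_\infty^2\norm w_p^2}n,\label{weak}\\
\E\norm{T_\lam^{-1/2}(\hat\mu-\mu)}^2&\le\frac{\cN_\infty(\lam)}m,&
\E\norm{T_\lam^{-1/2}(\hat T-T)w}^2&\le\frac{\cN_\infty(\lam)\norm w_p^2}n.\label{strong}
\end{align}
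Our improvement comes from arranging the computation so that the noise enters through \eqref{weak}, which has no factor $\cN_\infty(\lam)$. We also use two standard facts.

\begin{lemma}\label{lem:conc}
Let $\lam\ge0$, let $T_\lam$ be invertible, and let $D\ge\max\{1,\cN_\infty(\lam)\}$. With probability at least $1-16De^{-n/(210D)}$ we have $0.9\,T_\lam\preceq\hat T+\lam I\preceq1.1\,T_\lam$.
\end{lemma}

\begin{proof}
For independent centered self-adjoint $Y_i$ with $\norm{Y_i}\le U$ and $\sum\E Y_i^2\preceq V$, and for $y\ge\norm V^{1/2}+U/3$, the probability that $\norm{\sum Y_i}>y$ is at most
\[
8\,\frac{\operatorname{tr}V}{\norm V}\exp\Big(-\frac{y^2/2}{\norm V+Uy/3}\Big).
\]
See \citet[Theorem 7.7.1]{tropp2015}, and \citet{minsker2017} for the passage to Hilbert--Schmidt operators. Take $Y_i=n^{-1}T_\lam^{-1/2}(Z_i-T)T_\lam^{-1/2}$, $U=D/n$ and $y=0.1$. Let $V$ be $(D/n)TT_\lam^{-1}$ with its top eigenvalue raised to $D/n$, so that $\operatorname{tr}V/\norm V\le2D$. The condition on $y$ holds if $n\ge210D$, and otherwise the claim is empty.
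\end{proof}

\begin{lemma}\label{lem:median}
Let $L$ be odd. If each of $L$ independent random variables lies in a given interval with probability at least $3/4$, then their median lies in it with probability at least $1-e^{-L/8}$.
\end{lemma}

This is Hoeffding's inequality for the number of variables outside the interval. Its use for raising the confidence goes back to \citet{ny1983}.

\section{Regularization schemes and general source conditions}

\subsection{Regularization schemes}

The general scheme of \citet{nzp} is
\begin{equation}\label{plugin}
\beta^\lam_{\bX}=g_\lam(\hat T)\hat\mu,\qquad
|g_\lam(t)|\le\Gamma/\lam,\quad |1-tg_\lam(t)|\le\Gamma(\lam/t)^{s_0}\quad(0\le t\le1),
\end{equation}
where $g_\lam$ is measurable and $s_0>0$ is the qualification. Its main example is the iterated Lavrentiev regularization, whose first step is the method KuLSIF of \citet{kanamori2012}. We return to \eqref{plugin} in Section \ref{sec:plugin}.

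Our basic scheme uses each $x_i$ once. For $1/n\le\lam\le1$ put $\gamma=1/(n\lam)\le1$ and
\begin{equation}\label{onepass}
f_0=0,\qquad f_i=f_{i-1}+\gamma\big(\hat\mu-f_{i-1}(x_i)K_{x_i}\big),\qquad
\hat\beta^\lam=\sum_{i=1}^na_if_i,
\end{equation}
where $a_i=1/\lceil n/2\rceil$ for $i>n/2$ and $a_i=0$ otherwise. Since $\norm{I-\gamma Z_i}\le1$, we have $\norm{\hat\beta^\lam}\le1/\lam$. This is a stochastic gradient method with tail averaging, familiar from regression \citep{db2016,mnr2019}. An online method for density ratios was studied by \citet{concha2023}.

\subsection{General source conditions}

An index function is a continuous non-decreasing function on $[0,1]$ that vanishes exactly at $0$. We normalize its value at $1$ to be $1$. A function $\chi$ is covered by $s$ if $\chi(t)/t^s$ is non-increasing. Fix $R\ge1$ and $s>0$. Let $t_i$ be the positive eigenvalues of $T$, with orthonormal eigenfunctions $u_i\in\hk$.

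\begin{assumption}\label{as:kernel}
There is an index function $\xi$, with $\xi^2$ covered by $1$, such that $K_x=\xi(T)v_x$ and $\norm{v_x}\le R$ for all $x\in\bX$.
\end{assumption}

\begin{assumption}\label{as:beta}
There is a function $\varphi$ on $(0,1]$ such that $\psi=\xi\varphi$ is an index function covered by $s$, and $\beta=\sum_i\varphi(t_i)\nu_iu_i$ with $\sum_i\nu_i^2\le R^2$.
\end{assumption}

Since $u_i(x)=\xi(t_i)\ip{v_x,u_i}$, the series converges uniformly, and for every bounded $\chi$
\begin{equation}\label{mult}
\Big\lVert\sum_i\chi(t_i)\varphi(t_i)\nu_iu_i\Big\rVert_\infty\le R^2\sup_t|\chi(t)|\psi(t).
\end{equation}
In particular $\norm\beta_\infty\le R^2$. We write $\cP$ for the class of problems $(\bX,K,p,q)$ that satisfy both assumptions with given $\varphi,\xi,R$. The letter $c$ stands for positive constants that depend only on $R$ and $s$, unless we say otherwise.

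We speak of the \emph{well-specified case} if $\varphi$ is non-decreasing. Then $\varphi$ is covered by $s$, $\beta=\varphi(T)\nu$ with $\norm\nu\le R$, and $\norm\beta\le R$. This is the setting of \citet{nzp}, without their conditions of operator monotonicity, operator concavity and Lipschitz splitting, and without $1\in\hk$. For unbounded $\varphi$ the derivative need not belong to $\hk$.

The function $t\varphi^2(t)=\psi^2(t)\,t/\xi^2(t)$ is an index function. For $M\ge1$ define $\lam_M$ and the \emph{rate} $\rho(M)$ by
\begin{equation}\label{rate}
\lam_M\varphi^2(\lam_M)=1/M,\qquad \rho(M)=\xi(\lam_M)\varphi(\lam_M),
\end{equation}
taking the largest solution. Put $\rho(M)=1$ for $M<1$.

\begin{lemma}\label{lem:rate}
Under Assumption \ref{as:kernel}, $\cN(\lam)\le\cN_\infty(\lam)\le R^2\xi^2(\lam)/\lam$ for $0<\lam\le1$. For $M,a\ge1$,
\[
\rho^2(M)=\frac{\xi^2(\lam_M)}{M\lam_M}\ge\frac1M,\qquad \rho(M/a)\le\sqrt a\,\rho(M).
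\]
\end{lemma}

\begin{proof}
Treating $t\le\lam$ and $t>\lam$ separately gives $\xi^2(t)/(t+\lam)\le\xi^2(\lam)/\lam$, which proves the first claim. The others follow from \eqref{rate}, because $\xi^2(t)/t$ is non-increasing and at least $1$.
\end{proof}

\section{Error estimates in RKHS}

In this section we consider \eqref{onepass} in the well-specified case. Since $x_i$ is independent of $f_{i-1}$,
\[
b_i:=\E f_i=\big(I-(I-\gamma T)^i\big)\beta .
\]
Thus the mean of the estimator is given by a function of the exact operator $T$:
\begin{equation}\label{resid}
\beta-\E\hat\beta^\lam=r(T)\beta,\qquad 0\le r(t)=\sum_ia_i(1-\gamma t)^i\le e^{-t/(2\lam)}.
\end{equation}

\begin{proposition}[Approximation error]\label{prop:bias}
In the well-specified case,
\[
\norm{r(T)\beta}\le c\varphi(\lam),\qquad
\norm{T_\lam^{1/2}r(T)\beta}\le\sqrt\lam\,\min\{c\varphi(\lam),R\},\qquad
\norm{r(T)\beta}_\infty\le c\psi(\lam).
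\]
\end{proposition}

\begin{proof}
Put $y=t/\lam$. Then $\varphi(t)\le(1+y)^s\varphi(\lam)$, and likewise for $\psi$. The function $(1+y)^{s+1/2}e^{-y/2}$ is bounded, and $(1+y)^{1/2}e^{-y/2}\le1$. It remains to apply \eqref{resid} and, for the last bound, \eqref{mult}.
\end{proof}

The next estimate controls the noise in each direction separately.

\begin{proposition}[Noise propagation error]\label{prop:var}
If $\beta\in\hk$, then for every $u\in\hk$
\[
\operatorname{Var}\ip{u,\hat\beta^\lam}\le32\Big(\frac{\norm\beta^2}n+\frac{\norm\beta}m\Big)\norm{T_\lam^{-1}u}_p^2
\le\frac{64\norm\beta^2}N\norm{T_\lam^{-1}u}_p^2 .
\]
\end{proposition}

\begin{proof}
The errors $e_i=f_i-b_i$ satisfy $e_0=0$ and
\[
e_i=(I-\gamma Z_i)e_{i-1}+\gamma\big(\hat\mu-\mu+(T-Z_i)b_{i-1}\big).
\]
Define backwards $w_n=\gamma a_nu$ and $w_{i-1}=(I-\gamma Z_i)w_i+\gamma a_{i-1}u$. Then $w_i$ depends only on $x_{i+1},\dots,x_n$, and
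\begin{equation}\label{adjoint}
\ip{u,\hat\beta^\lam-\E\hat\beta^\lam}=\sum_{i=1}^n\ip{w_i,(T-Z_i)b_{i-1}}+\Big\langle\sum_{i=1}^nw_i,\hat\mu-\mu\Big\rangle .
\end{equation}
We first bound $\sum_i\E\norm{w_i}_p^2$. The mean of $w_i$ is $\bar w_i=\gamma\sum_{k\ge i}a_k(I-\gamma T)^{k-i}u$. For $i\ge1$ the function of $T$ in this formula lies between $0$ and $\frac2n\min\{1/t,1/\lam\}\le\frac4{n(t+\lam)}$. Hence $\norm{\bar w_i}_p\le\frac4n\norm{T_\lam^{-1}u}_p$.

The deviations $d_i=w_i-\bar w_i$ satisfy $d_n=0$ and $d_{i-1}=(I-\gamma T)d_i+\gamma(T-Z_i)w_i$. Given $w_i$, the last term is centered, with second moment at most $\gamma^2(\norm{w_i}_p^2-\norm{Tw_i}^2)$. Moreover, $\E\norm{Tw_i}^2\ge\E\norm{Td_i}^2$ and $\E\norm{w_i}_p^2=\norm{\bar w_i}_p^2+\E\norm{d_i}_p^2$. Therefore
\[
\E\norm{d_{i-1}}^2\le\E\norm{d_i}^2-(2\gamma-\gamma^2)\E\norm{d_i}_p^2+\gamma^2\norm{\bar w_i}_p^2 .
\]
Summing over $i$ and using $\gamma\le1$, we get $\sum\E\norm{d_i}_p^2\le\sum\norm{\bar w_i}_p^2$, so that
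\begin{equation}\label{energy}
\sum_{i=1}^n\E\norm{w_i}_p^2\le\frac{32}n\norm{T_\lam^{-1}u}_p^2 .
\end{equation}
The terms of the first sum in \eqref{adjoint} are martingale differences in reversed time, and $\norm{b_i}_\infty\le\norm\beta$. By \eqref{weak}, the second moment of this sum is at most $\norm\beta^2\sum\E\norm{w_i}_p^2$. The last term of \eqref{adjoint} is centered given $x_1,\dots,x_n$, and its second moment is at most $\norm\beta\frac nm\sum\E\norm{w_i}_p^2$. Now \eqref{energy} gives the first inequality. The second holds because $\norm\beta\ge\int\beta\,dp=1$.
\end{proof}

\begin{theorem}\label{thm:norm}
In the well-specified case, for $1/n\le\lam\le1$,
\[
\E\norm{\hat\beta^\lam-\beta}^2\le c\Big(\varphi^2(\lam)+\frac{\cN(\lam)}{N\lam}\Big),\qquad
\E\norm{\hat\beta^\lam-\beta}_\infty^2\le c\,\xi^2(\lam)\Big(\varphi^2(\lam)+\frac{\cN(\lam)}{N\lam}\Big).
\]
\end{theorem}

\begin{proof}
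Sum the bound of Proposition \ref{prop:var} over an orthonormal basis, note that $\operatorname{tr}(TT_\lam^{-2})\le\cN(\lam)/\lam$, and add Proposition \ref{prop:bias}. For the second bound argue in the same way, using $\norm f_\infty\le R\norm{\xi(T)f}$ and $\operatorname{tr}(\xi^2(T)TT_\lam^{-2})\le\xi^2(\lam)\cN(\lam)/\lam$.
\end{proof}

\begin{remark}\label{rem:norm}
Let $\varphi(t)=t^\eta$, $\xi(t)=t^\varsigma$ and $\cN(\lam)\le c\lam^{-b}$ with $0\le b\le1-2\varsigma$. For $\lam=N^{-1/(2\eta+1+b)}$ the two errors have the orders $N^{-\eta/(2\eta+1+b)}$ and $N^{-(\eta+\varsigma)/(2\eta+1+b)}$, which are familiar from regression \citep{fs2020}. By Lemma \ref{lem:rate}, the value $b=1-2\varsigma$ is always admissible, and it returns \eqref{old}.
\end{remark}

\section{Error bounds for the pointwise evaluation}

At a given point the factor $\cN(\lam)$ of Theorem \ref{thm:norm} disappears.

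\begin{theorem}\label{thm:mse}
Let $\beta=\varphi(T)\nu$ with $\norm\nu\le R$, where $\varphi$ is non-decreasing, covered by $s$, and $\varphi(1)=1$. For every $x\in\bX$ and $1/n\le\lam\le1$,
\[
\E|\hat\beta^\lam(x)-\beta(x)|^2\le c\,C_\lam(x)\Big(\lam\varphi^2(\lam)+\frac1N\Big).
\]
In particular, in the well-specified case of $\cP$ the choice $\lam=\lam_N$ gives $\E|\hat\beta^\lam(x)-\beta(x)|^2\le c\rho^2(N)$.
\end{theorem}

\begin{proof}
The bias is at most $C_\lam(x)^{1/2}\norm{T_\lam^{1/2}r(T)\beta}$, and $\norm{T_\lam^{-1}K_x}_p^2\le C_\lam(x)$. Apply the second bound of Proposition \ref{prop:bias}, which does not use Assumption \ref{as:kernel}, and Proposition \ref{prop:var} with $u=K_x$. The choice $\lam_N$ is admissible because $\varphi\le1$ implies $\lam_N\ge1/N$. Lemma \ref{lem:rate} gives the last claim.
\end{proof}

For unbounded $\varphi$ we may have $\lam_N\ll1/n$, which \eqref{onepass} cannot reach. We then use the iterated Lavrentiev equations
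\begin{equation}\label{lavr}
\beta_0=0,\qquad T_\lam\beta_l=\mu+\lam\beta_{l-1},\quad l=1,\dots,k,
\end{equation}
with $k=\lceil s\rceil$. Each is solved by a preconditioned iteration with fresh data at every step, in the spirit of iterative sketching \citep{pw2016}.

Let $P=\hat T_0+\lam I$, where $\hat T_0$ is the empirical operator of the first $\lfloor n/2\rfloor$ points, and let $J=\lceil\log_2n\rceil$. From the other points form disjoint batches, one for each $l\le k$ and $j\le J$, of sizes
\[
n_j=\Big\lfloor\frac n{4k}\big(J^{-1}+2^{j-J-1}\big)\Big\rfloor .
\]
Their total size is at most $n/2$. Denote their empirical operators by $\hat T_{l,j}$. Put $\tilde\beta_0=0$ and, for $l=1,\dots,k$,
\begin{equation}\label{batch}
f_0=0,\qquad f_j=f_{j-1}+P^{-1}\big(\hat\mu+\lam\tilde\beta_{l-1}-(\hat T_{l,j}+\lam I)f_{j-1}\big),\qquad\tilde\beta_l=f_J .
\end{equation}

\begin{proposition}\label{prop:batch}
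There is $c_1=c_1(s)$ with the following property. Let Assumptions \ref{as:kernel} and \ref{as:beta} hold, let $0<\lam\le1$ and $D=R^2\xi^2(\lam)/\lam$, and let $n\ge c_1D\log(2n)$. Then for every $x$, with probability at least $3/4$,
\[
|\tilde\beta_k(x)-\beta(x)|\le c\Big(\psi(\lam)+\sqrt{C_\lam(x)/N}\Big).
\]
\end{proposition}

\begin{proof}
We have $\mu=\sum_it_i\varphi(t_i)\nu_iu_i$, so the coefficients of $\beta_l$ are $\big(1-(\frac\lam{t_i+\lam})^l\big)\varphi(t_i)\nu_i$. From \eqref{mult}, $k\ge s$ and $\sqrt t\,\varphi(t)\le1$ we obtain
\begin{equation}\label{pop}
\norm{\beta_l}_\infty\le R^2,\qquad\norm{\beta_k-\beta}_\infty\le R^2\psi(\lam),\qquad\norm{T_\lam^{1/2}\beta_l}\le lR .
\end{equation}
If $c_1$ is large, then $n_j\ge25D$ for all $j$, and by Lemma \ref{lem:conc} the event $0.9\,T_\lam\preceq P\preceq1.1\,T_\lam$ has probability at least $7/8$. We condition on such a $P$. For a random element $e$ define the seminorm
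\[
[e]=\sup_{\norm w\le1}\big(\E\ip{w,P^{1/2}e}^2\big)^{1/2}.
\]
With $G=I-P^{-1/2}(\hat T_{l,j}+\lam I)P^{-1/2}$, the relations \eqref{lavr} and \eqref{batch} give
\[
P^{1/2}(f_j-\beta_l)=GP^{1/2}(f_{j-1}-\beta_l)
+P^{-1/2}\big(\hat\mu-\mu+(T-\hat T_{l,j})\beta_l+\lam(\tilde\beta_{l-1}-\beta_{l-1})\big).
\]
Here $\norm{\E G}\le1/9$. By \eqref{strong}, $\E\norm{Gw}^2\le\frac1{81}+\frac{100D}{81n_j}\le\frac1{16}$ for $\norm w\le1$. Since $G$ is self-adjoint and independent of $f_{j-1}$, it follows from \eqref{weak}, \eqref{pop} and $\norm{\lam P^{-1}}\le1$ that
\[
[f_j-\beta_l]\le\tfrac14[f_{j-1}-\beta_l]+c\big(m^{-1/2}+n_j^{-1/2}\big)+[\tilde\beta_{l-1}-\beta_{l-1}].
\]
Now $[f_0-\beta_l]\le c$, $4^{-J}\le1/n$, and $\sum_j4^{j-J}n_j^{-1/2}\le cn^{-1/2}$ because $n_j\ge n2^{j-J}/(16k)$. Hence
\[
[\tilde\beta_l-\beta_l]\le cN^{-1/2}+\tfrac43[\tilde\beta_{l-1}-\beta_{l-1}],
\]
and so $[\tilde\beta_k-\beta_k]\le cN^{-1/2}$. The conditional second moment of $\tilde\beta_k(x)-\beta_k(x)$ is therefore at most $c\norm{P^{-1/2}K_x}^2/N\le cC_\lam(x)/N$. Chebyshev's inequality and \eqref{pop} finish the proof.
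\end{proof}

We can now state the main upper bound.

\begin{theorem}\label{thm:main}
Let $0<\delta\le1/20$ and $M=N/\log(1/\delta)\ge1$. Suppose that
\[
\text{\rm(i) $\varphi$ is non-decreasing,}\qquad\text{or}\qquad\text{\rm(ii) }\rho^2(M)\log(2M)\le c_0,
\]
where $c_0=1/(18c_1R^2)$. Then there is an estimator $\tilde\beta$ such that for every problem in $\cP$ and every $x\in\bX$, with probability at least $1-\delta$,
\[
|\tilde\beta(x)-\beta(x)|\le c\,\rho(M)=c\,\xi(\lam_M)\varphi(\lam_M).
\]
\end{theorem}

\begin{proof}
Let $L$ be the least odd integer with $L\ge8\log(1/\delta)$, so that $L\le9\log(1/\delta)$. If $N<L$, then $\rho(M)\ge1/3$ and $\tilde\beta=0$ will do. Otherwise form $L$ disjoint groups, each containing $N'=\lfloor N/L\rfloor\in[M/18,M]$ points of each sample. On each group compute \eqref{onepass} in case (i), or \eqref{batch} in case (ii), with $\lam=\lam_{N'}$. Let $\tilde\beta$ be the pointwise median.

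In case (ii), Lemma \ref{lem:rate} gives $D=R^2N'\rho^2(N')\le18R^2N'\rho^2(M)$, so Proposition \ref{prop:batch} applies. By that proposition, or by Theorem \ref{thm:mse} in case (i), each group has error at most $c\rho(N')\le c\sqrt{18}\,\rho(M)$ with probability at least $3/4$. Apply Lemma \ref{lem:median}.
\end{proof}

\begin{remark}\label{rem:power}
Let $\xi(t)=t^\varsigma$ and $\varphi(t)=t^\eta$ with $\eta>-\varsigma$. Then (ii) holds for all large $M$, and for bounded $M$ the zero estimator suffices. With a constant that also depends on $\eta,\varsigma$, the error is at most
\[
c\Big(\frac{\log(1/\delta)}N\Big)^{\frac{\eta+\varsigma}{2\eta+1}} .
\]
The bound of \citet{nzp}, for $\eta>0$, is $cN^{-(\eta+\varsigma)/(2\eta+2-2\varsigma)}\log^2(1/\delta)$. For example, with $\eta=1/2$ and $\varsigma=1/4$ the exponent rises from $3/10$ to $3/8$.
\end{remark}

\begin{corollary}\label{cor:unif}
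In the well-specified case, let $\bX$ be bounded and $K$ H\"older continuous. For $\delta\le1/20$ there is an estimator with $\norm{\tilde\beta-\beta}_\infty\le c\rho\big(N/\log(N/\delta)\big)$ with probability at least $1-\delta$. Here $c$ also depends on $d$, the diameter of $\bX$ and the H\"older parameters.
\end{corollary}

\begin{proof}
In the distance $\norm{K_x-K_y}$ the set $\bX$ has an $N^{-2}$-net with at most $(2N)^c$ points. Apply Theorem \ref{thm:main} at these points, with $\delta(2N)^{-c}$ in place of $\delta$. If $N<L$, the zero estimator suffices. Otherwise each group estimator has norm at most $1/\lam\le N$. So the error of the median at any $x$ differs from its error at a nearest net point by at most $(N+R)N^{-2}\le c\rho(N)$.
\end{proof}

The parameter can be chosen without knowing $\varphi$ and $\xi$. We use the principle of \citet{lepski1990}, in the form of intersecting confidence intervals \citep{gn1997}.

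\begin{theorem}\label{thm:adapt}
Let $L$ be the least odd integer with $L\ge8\log(3(1+\log_2N)/\delta)$, and let $M=\lfloor N/L\rfloor\ge1$. There is an estimator that uses only $K$, $R$, $\delta$ and the data, such that in the well-specified case, for every $x$, with probability at least $1-\delta$,
\[
|\tilde\beta(x)-\beta(x)|\le c\sqrt{C_{\lam_M}(x)/M}\le cR\rho(M).
\]
For $\delta\le\min\{1/20,1/\log N\}$ this is the order of Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
Form $L$ groups with $M$ points of each sample, and let $\lam$ run through the numbers $2^{-j}$ in $[1/M,1]$. In one group put $\hat C=\ip{K_x,(\hat T+\lam I)^{-1}K_x}$. Write $C=C_\lam(x)$ and $w=T_\lam^{-1}K_x$. The Cauchy--Schwarz inequality gives
\[
C^2\le\hat C\,\ip{w,(\hat T+\lam I)w},\qquad
\hat C\le\ip{w,\hat Tw}+\lam^{-1}\norm{K_x-\hat Tw}^2 .
\]
The inner product in the first inequality has mean $C$. The right side of the second has mean at most $C+\norm w_p^2/(M\lam)\le2C$. Put $\sigma_\lam=16R\sqrt{C/M}$. By Markov's inequality and Proposition \ref{prop:var}, each of the events
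\[
\hat C\ge C/4,\qquad\hat C\le8C,\qquad|\hat\beta^\lam(x)-\E\hat\beta^\lam(x)|\le\sigma_\lam
\]
has probability at least $3/4$. By Lemma \ref{lem:median}, with probability at least $1-\delta$ the medians $C^*_\lam$ of $\hat C$ and $\beta^*_\lam$ of $\hat\beta^\lam(x)$ satisfy all three inequalities for every $\lam$ in the grid. We work on this event.

Let $I_\lam$ be the closed interval with center $\beta^*_\lam$ and radius $64R\sqrt{C^*_\lam/M}\in[2\sigma_\lam,12\sigma_\lam]$. Let $\tilde\beta(x)$ be the midpoint of $\bigcap_{\lam\le\hat\lam}I_\lam$, where $\hat\lam$ is the largest grid point for which this set is not empty.

The interval $I_\lam$ contains $\beta(x)$ whenever the bias is at most $\sigma_\lam$. By the second bound of Proposition \ref{prop:bias}, this holds at the smallest grid point, and also for all $\lam\le c'\lam_M$ with a small constant $c'$. So it holds for all grid points up to some grid point $\bar\lam\ge c'\lam_M/2$. Then $\hat\lam\ge\bar\lam$, and $I_{\bar\lam}$ contains both $\tilde\beta(x)$ and $\beta(x)$. The error is at most $24\sigma_{\bar\lam}$, and $C_{\bar\lam}(x)\le(2/c')C_{\lam_M}(x)$.
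\end{proof}

\section{Lower bounds}

The following bounds refer to the worst case over $\cP$. The kernel may depend on the sample sizes, and it is known to the estimator. We use affine kernels on finite sets of vectors. Any such set can be relabeled as a subset of $\R^d$, on which the kernel is continuous.

Fix $0<t\le1/4$ and an integer $1\le k\le\xi^2(t)/t$. Put
\[
a=\xi(t),\quad\pi=t/a^2,\quad h=\psi(t)/16,\quad Q=\{\pm k^{-1/2}\}^k,\quad\bX=\{0\}\cup Q,\quad K(z,z')=\tfrac12(1+a^2z\cdot z').
\]
Let $p_0$ spread the mass $k\pi\le1$ uniformly over $Q$ and put the rest at $0$, so that $\int zz^\top dp_0=\pi I$. For $\omega\in Q$ let $F_\omega(z)=1+h\,\omega\cdot z$. By symmetry, $A=\int F_\omega^{-1}dp_0$ lies in $[1,4/3]$ and does not depend on $\omega$. Consider the two families
\begin{equation}\label{families}
p=p_0,\quad q=F_\omega p_0,\quad\beta_\omega=F_\omega;\qquad\qquad
p=\frac{p_0}{AF_\omega},\quad q=p_0,\quad\beta_\omega=AF_\omega .
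\end{equation}
In each family only one of the samples carries information on $\omega$. The same exchange of roles is used for H\"older classes by \citet{holzmann2026}. In our setting it also changes $T$, so the source conditions have to be checked.

\begin{lemma}\label{lem:family}
There is $R_0=R_0(s)$ such that for $R\ge R_0$ all problems \eqref{families} belong to $\cP$. They satisfy $\cN(\lam)\le1+kt/(t+\lam)$. Within each family, the Kullback--Leibler divergence of one informative observation under $\omega$ and $\omega'$ is at most $\frac18t\varphi^2(t)|\omega-\omega'|^2$.
\end{lemma}

\begin{proof}
Identify $\hk$ with $\R\oplus\R^k$, so that $K_z=(1,az)/\sqrt2$ and $F_\omega=\sqrt2(1,h\omega/a)$. Put $e_0=(1,0)$. The operator of $p_0$ is $T_0=\frac12\diag(1,tI)$. Since $dp/dp_0\in[1/2,2]$, we have $T_0/2\preceq T\preceq2T_0$, and also $\ip{Te_0,e_0}=1/2$. So $T$ has one eigenvalue in $[1/2,1]$ and $k$ eigenvalues in $[t/4,t]$. This proves the bound for $\cN$.

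Let $\Pi$ be the spectral projection for the $k$ small eigenvalues. We have $(T-\frac12I)e_0=\frac12(0,a\int z\,dp)$. This vanishes in the first family. In the second,
\[
\Big|\int z\,dp\Big|\le\sqrt\pi\,\norm{F_\omega^{-1}-1}_{p_0}\le2\pi h .
\]
The small eigenvalues are at distance at least $1/4$ from $1/2$, and hence $\norm{\Pi e_0}\le4a\pi h\le\min\{a/4,h/a\}$. It follows that $\norm{\Pi K_z}\le\xi(t)$ and $\norm{\Pi\beta_\omega}\le\varphi(t)$. Furthermore, $\norm{(I-\Pi)K_z}\le1$ and $\norm{(I-\Pi)\beta_\omega}^2\le2\norm{\beta_\omega}_p^2\le8$. On $[t/4,t]$ we have $\xi\ge\xi(t)/2$ and $\varphi\ge4^{-s}\varphi(t)$, and on $[1/2,1]$ we have $\xi\ge1/2$ and $\varphi\ge2^{-s}$. This gives both source conditions.

The varying densities with respect to $p_0$ are at least $1/2$ and differ by at most $4|F_\omega-F_{\omega'}|$. So the $\chi^2$ divergence, which dominates the Kullback--Leibler divergence, is at most $32h^2\pi|\omega-\omega'|^2=\frac18t\varphi^2(t)|\omega-\omega'|^2$.
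\end{proof}

\begin{theorem}\label{thm:lower}
Let $R\ge R_0$, let $m,n\ge1$, and let $\tilde\beta$ be any estimator.
\begin{enumerate}
\item[(a)] If $\delta\le1/20$ and $M=N/\log(1/\delta)\ge1$, then for some problem in $\cP$ and some $x$ we have $|\tilde\beta(x)-\beta(x)|\ge c\rho(M)$ with probability greater than $\delta$.
\item[(b)] If $t,k$ are as above and $Nt\varphi^2(t)\le2k$, then for one of the problems \eqref{families} we have $\norm{\tilde\beta-\beta}_\infty\ge c\psi(t)$ with probability greater than $1/20$. The same holds for the inequality $\norm{\tilde\beta-\beta}\ge c\varphi(t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the first family if $m\le n$ and the second otherwise. Then there are $N$ informative observations. The testing inequalities below are in \citet[Chapter 2]{tsybakov2009}.

(a) Take $k=1$, $t=\min\{\lam_M,1/4\}$ and $x=1$. The two values $\beta_\omega(x)$ differ by at least $2h$, and $h\ge4^{-s}\rho(M)/16$. The divergence of the data is $\mathrm{KL}\le\frac12\log(1/\delta)$. Every test therefore errs, under one of the hypotheses, with probability at least $\frac14e^{-\mathrm{KL}}\ge\frac14\sqrt\delta>\delta$.

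(b) For neighboring vertices $|\omega-\omega'|^2=4/k$, so $\mathrm{KL}\le1$. By Assouad's lemma, for every estimator of $\omega$ there is a vertex at which the expected fraction of wrong coordinates is at least $\frac12(1-2^{-1/2})>1/7$. This fraction is then at least $1/14$ with probability at least $1/14$. If $\omega,\omega'$ differ in a fraction $y$ of the coordinates, then $\norm{\beta_\omega-\beta_{\omega'}}_\infty\ge2hy$ and $\norm{\beta_\omega-\beta_{\omega'}}\ge2hy/a$. Apply this to the vertex whose $\beta_\omega$ is closest to $\tilde\beta$.
\end{proof}

\begin{remark}
Part (a) matches Theorem \ref{thm:main}. For power functions, part (b) with $t=N^{-1/(2\eta+1+b)}$ and $k=\lfloor t^{-b}\rfloor$ shows that both orders in Remark \ref{rem:norm} are optimal, since then $\cN(\lam)\le2\lam^{-b}$. In particular, \eqref{old} cannot be improved in the RKHS norm, or simultaneously in $x$, without further assumptions.

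For $\varsigma<1/2$ the logarithm in Corollary \ref{cor:unif} is also necessary. Take $k=\lfloor\log_2(1/a)\rfloor$, and let $t$ be a small multiple of $(\log N/N)^{1/(2\eta+1)}$. Place the $2^k+1$ points of $\bX$ equidistantly in $[0,1]$. Their spacing is at least $a$, while $\norm{K_z-K_{z'}}\le\sqrt2a$. So these kernels are uniformly Lipschitz, and (b) applies for large $N$.
\end{remark}

It is natural to expect Theorem \ref{thm:main} to hold without (i) and (ii). This is false, and it already fails when $c_0$ is replaced by a large constant. The proof adapts the moment matching argument of \citet{wy2019} for support size estimation.

\begin{proposition}\label{prop:log}
For $s=1$ and a sufficiently large absolute $R$, there are $\xi,\varphi$ as in Assumptions \ref{as:kernel} and \ref{as:beta}, and sample sizes $m=n=N_i\to\infty$, with the following properties. The sequence $\rho^2(N_i)\log(2N_i)$ is bounded. Every estimator has, for some problem in $\cP$ and some $x$, an error of at least $i\rho(N_i)$ with probability greater than $1/4$.
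\end{proposition}

\begin{proof}
\emph{Step 1: a family of problems.} Let $0<a\le1$ and let $D$ be a large integer. Put $L=\lceil\log D\rceil$, $w_0=L/2000$ and $N=\lfloor w_0D/4\rfloor$. In $\R^{D+1}$, with basis $e_0,\dots,e_D$, let $\bX$ consist of the vectors $\pm e_0$, $\pm e_j\pm e_0$ $(j\ge1)$ and $x=D^{-1/2}\sum_{j\ge1}e_j$. Given signs $\sigma_j$ and weights $w_j\ge w_0$, put
\[
y_0=e_0,\quad y_j=e_j-\sigma_je_0,\quad W=\sum_{j=0}^Dw_j,\quad F(z)=z_0+\sum_{j=1}^D\sigma_jz_j .
\]
Call the parameters admissible if $W\le3w_0D$ and $|F(x)|\le20$. Let $p$ give the mass $w_j/(2W)$ to each of $\pm y_j$, and let $\beta=1+aF/20$. Note that $F(y_0)=1$ and $F(y_j)=0$ for $j\ge1$.

Put $\Sigma=\int zz^\top dp$. For admissible parameters, the coordinates of any $z\in\bX$ in the basis $(y_j)$ have squared length at most $401$. Hence $z^\top\Sigma^{-1}z\le1203D$. Also $\norm F_p^2\le1/D$, and the spectrum of $\Sigma$ lies in a compact subset of $(0,\infty)$ that depends only on $D$.

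Suppose that $\xi^2(t)=Dt$ and $\psi(t)=a$ on an interval $[t_-,t_+]$, with $t_+/t_-$ large in terms of $D$. Take $K(z,z')=\frac12(1+\kappa z\cdot z')$, so that $T=\frac12\diag(1,\kappa\Sigma)$. Choose $\kappa\le1/2$ such that the spectra of all admissible $\kappa\Sigma/2$ lie in this interval. Then
\[
\norm{\xi(T)^{-1}K_z}^2\le1+z^\top\Sigma^{-1}z/D\le1204,\qquad
\norm{\varphi(T)^{-1}\beta}^2\le8+D\norm F_p^2\le9 .
\]
So all admissible problems belong to $\cP$.

\emph{Step 2: two priors.} By Chebyshev's extremal inequality, a polynomial of degree at most $L$ that is bounded by $1$ on $[w_0,100w_0]$ has modulus at most $(11/9)^L\le D^{1/4}$ at $0$. By the Hahn--Banach theorem there is a signed measure $\alpha$ on this interval with
\[
\norm\alpha\le D^{1/4},\qquad\int d\alpha=1,\qquad\int w^l\,d\alpha(w)=0\quad(1\le l\le L).
\]
Put $h=10D^{-1/2}$. Under the prior $\Pi_+$ the pairs $(\sigma_j,w_j)$, $j\ge1$, are independent with law
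\[
h\,\delta_1\otimes\alpha^++h\,\delta_{-1}\otimes\alpha^-+(1-h\norm\alpha)\,\tfrac12(\delta_1+\delta_{-1})\otimes\delta_{w_0}.
\]
The prior $\Pi_-$ is obtained by reversing the signs. Under $\Pi_\pm$ the value $F(x)$ has mean $\pm10$ and variance at most $1$. The nonnegative variable $W-(D+1)w_0$ has mean $o(Dw_0)$. Hence, with probability at least $24/25-o(1)$, the parameters are admissible and $\pm(\beta(x)-1)\ge a/4$.

\emph{Step 3: the priors cannot be distinguished.} Suppose that, independently for each $j$, we observe a Poisson$(w_j)$ number of uniform draws from $\{\pm y_j\}$. For $j\ge1$ this reveals the count, and reveals $\sigma_j$ if the count is positive. The total variation distance between the laws of this observation under $\Pi_+$ and $\Pi_-$ is
\[
h\sum_{k\ge1}\Big|\int e^{-w}\frac{w^k}{k!}\,d\alpha\Big|
\le h\norm\alpha\sum_{l>L}\frac{(L/10)^l}{l!}\le2(e/10)^L=o(1/D).
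\]
Here we expanded $e^{-w}$ and used the vanishing moments. So the distance between the laws of all observations is $o(1)$.

With probability $1-o(1)$ there are at least $2N$ draws. In random order, the first $2N$ of them are i.i.d.\ from $p$. Half of these become a sample from $q$ if the signs at $\pm e_0$ are redrawn with probabilities $(1\pm a/20)/2$. An estimator with error less than $a/4$ with probability at least $3/4$ on all admissible problems would thus test $\Pi_+$ against $\Pi_-$ with both errors at most $1/4+1/25+o(1)$. For large $D$ this is impossible.

\emph{Step 4: the index functions.} Start at $t=1$ with $\xi=\psi=a_1=1$ and move towards $0$. At stage $i$ take an integer $D_i$, larger than the current value of $\xi^2(t)/t$, so large that Steps 1--3 apply and $a_{i+1}:=\sqrt{D_i/N_i}\le a_i/(4i)$. Here $N_i$ is the sample size of Step 1.

First keep $\xi$ and $\psi=a_i$ constant until $\xi^2(t)/t=D_i$. Next keep $\xi^2(t)=D_it$ and $\psi=a_i$ on an interval as long as Step 1 requires. Finally keep $\xi^2(t)=D_it$ and let $\psi$ decrease in proportion to $t$ until it equals $a_{i+1}$.

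The resulting $\xi,\psi$ are index functions, and $\xi^2,\psi$ are covered by $1$. At the end of stage $i$ we have $t\varphi^2(t)=1/N_i$. So $\rho(N_i)=a_{i+1}$, which has the order $(\log N_i)^{-1/2}$, while the error is at least $a_i/4\ge i\rho(N_i)$.
\end{proof}

\section{The accuracy of the general regularization scheme}\label{sec:plugin}

We finish by finding the best pointwise order that \eqref{plugin} can give with an a priori parameter. The obstruction is the bias caused by inverting an empirical covariance operator, which is known in sketching as inversion bias \citep{derezinski2021}. In this section constants may also depend on $\eta$, $\varsigma$ and the scheme.

\begin{theorem}\label{thm:plugin}
Let $\varphi(t)=t^\eta$, $\xi(t)=t^\varsigma$, $\eta>0$, $0<\varsigma\le1/2$ and $m\ge n$. Put
\[
\tau=\max\{2\eta+1,\ \eta+\tfrac32-2\varsigma\}.
\]
\begin{enumerate}
\item[(a)] The $k$ times iterated Lavrentiev regularization with $k\ge\eta+\varsigma$ and $\lam=n^{-1/\tau}$ satisfies $\sup_x\E|\beta^\lam_\bX(x)-\beta(x)|\le cn^{-(\eta+\varsigma)/\tau}$ on $\cP$.
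\item[(b)] Let $\eta+2\varsigma<1/2$, that is, $\tau>2\eta+1$, and let $R\ge\max\{R_0,4\}$. For every scheme \eqref{plugin}, all large $n$ and every $\lam>0$, some problem in $\cP$ has $\sup_x\E|\beta^\lam_\bX(x)-\beta(x)|\ge cn^{-(\eta+\varsigma)/\tau}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The estimator is the $k$-th iterate of \eqref{lavr} with $\hat T,\hat\mu$ in place of $T,\mu$. Let $e_l$ be the difference between its $l$-th iterate and $\beta_l$, and put $\zeta_l=\hat\mu-\mu+(T-\hat T)\beta_l$. Then $(\hat T+\lam I)e_l=\zeta_l+\lam e_{l-1}$. With $w_l=\lam^{k-l}T_\lam^{-(k-l+1)}K_x$ this gives
\[
e_k(x)=\sum_{l=1}^k\Big(\ip{w_l,\zeta_l}+\ip{(T-\hat T)w_l,e_l}\Big),\qquad\norm{w_l}_p^2\le D:=R^2\lam^{2\varsigma-1}.
\]
On the event of Lemma \ref{lem:conc}, $\norm{T_\lam^{1/2}e_l}\le c\sum_{j\le l}\norm{T_\lam^{-1/2}\zeta_j}$. By \eqref{weak}, \eqref{strong}, \eqref{pop} and the Cauchy--Schwarz inequality, this event contributes at most
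\[
c\big(\sqrt{D/n}+D^{3/2}/n\big)\le c\lam^{\eta+\varsigma}
\]
to $\E|e_k(x)|$. The probability of its complement decays faster than any power of $n$, and $|e_k(x)|\le cn$ always. Add the approximation error from \eqref{pop}.

(b) Put $D=\lceil n^{(1-2\varsigma)/\tau}\rceil$, so that $\sqrt n\ll D\ll n^{2/3}$. Define $v$ by $D=2v^{2\varsigma-1}$, and put $a=v^\varsigma$. Both $v^{\eta+\varsigma}$ and $D^{3/2}/n$ have the order $n^{-(\eta+\varsigma)/\tau}$. Let $c_2>0$ be a small constant.

\emph{The case $\lam\ge c_2v$.} Take the first family in \eqref{families} with $k=1$ and $t=c_2v/\Gamma$. The element $\Delta=\beta_1-\beta_{-1}$ satisfies $T\Delta=\frac t2\Delta$. The means of the estimator in the two problems therefore differ by $\frac t2\E g_\lam(\hat T)\Delta$, whose norm is at most $\norm\Delta/2$. The element $K_1-K_0$ is parallel to $\Delta$, and $\ip{K_1-K_0,\Delta}=2h$. Hence in one of the two problems the bias at $0$ or at $1$ is at least $h/4\ge cv^{\eta+\varsigma}$.

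\emph{The case $\lam<c_2v$.} Let $p=q$ be the law of $a\sigma e_j\in\R^D$. Here $j$ is uniform on $\{1,\dots,D\}$, and independently $\sigma$ equals $2$ or $-1$ with probabilities $1/3$ and $2/3$. Thus $\E\sigma=0$ and $\sigma^2=\sigma+2$. Let $\bX$ consist of the support, the origin and $x=aD^{-1/2}(1,\dots,1)$. Use the kernels $\kappa(1+z\cdot z')$, $\kappa\in[1/4,1/2]$. Then $T=\kappa\Sigma$ with $\Sigma=\diag(1,vI)$, and both source conditions hold with $R=4$ and $\beta=1$.

Let $S$ be the empirical second moment matrix of the vectors $(1,x_i)$. Put $e_0=(1,0)$, $u=(0,x)$ and
\[
\bar r(t)=\frac4t\int_{t/4}^{t/2}\big(1-yg_\lam(y)\big)\,dy .
\]
Average $\beta^\lam_\bX(x)-\beta^\lam_\bX(0)$ over the sample from $q$ and over uniform $\kappa$. When $S$ is invertible, the result is
\begin{equation}\label{U}
U=\ip{u,(I-\bar r(S))S^{-1}e_0}=(1-\bar r(v))\ip{u,S^{-1}e_0}-\ip{(\bar r(S)-\bar r(v))u,S^{-1}e_0}.
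\end{equation}
Since $\beta(x)=\beta(0)$, by Jensen's inequality it suffices to show that $U\ge cD^{3/2}/n$ with probability at least $1/2$.

Let $n_j$ be the number of sample points on the $j$-th axis, and let $y_j\in[-1,2]$ be the mean of their values of $\sigma$. By Chernoff's bound and Lemma \ref{lem:conc}, with probability $1-o(1)$ all $n_j$ lie in $[n/(2D),2n/D]$ and $0.9\,\Sigma\preceq S\preceq1.1\,\Sigma$. The lower right block of $S$ is diagonal, and block inversion gives
\[
S^{-1}e_0=B\,(1,-z),\qquad B\ge1,\qquad z_j=\frac{y_j}{a(2+y_j)} .
\]
Given the $n_j$, the $y_j$ are independent and centered, with variances $2/n_j$. On $[-1,2]$ we have $y/(2+y)\le y/2-y^2/8$ and $|y/(2+y)|\le|y|$. So, for counts in the above range, $-x\cdot z$ has conditional mean at least $D^{3/2}/(8n)$ and conditional variance at most $4D/n$. As $D^2/n\to\infty$, with probability $1-o(1)$
\begin{equation}\label{mainterm}
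\ip{u,S^{-1}e_0}\ge BD^{3/2}/(16n).
\end{equation}

Put $\varepsilon=\Gamma(8c_2)^{s_0}$. By \eqref{plugin}, on $[v/2,2]$ we have $|\bar r|\le\varepsilon$ and $|\bar r'(t)|\le4\varepsilon/t$ almost everywhere. Hence
\[
|\bar r(t)-\bar r(v)|\le4\varepsilon|\log(t/v)|\le4\varepsilon|t-v|/\sqrt{tv}.
\]
Since $\Sigma u=vu$, it follows that $\norm{(\bar r(S)-\bar r(v))u}\le4\varepsilon v^{-1/2}\norm{S^{-1/2}(S-\Sigma)u}$. By \eqref{strong}, $\E\norm{\Sigma^{-1/2}(S-\Sigma)u}^2\le3Dva^2/n$. Moreover $|z|\le2|\bar x|/v$, where the sample mean $\bar x$ satisfies $\E|\bar x|^2=Dv/n$. By Markov's inequality, with probability at least $3/4-o(1)$ the last term of \eqref{U} has modulus at most
\[
c\varepsilon B\,a\sqrt{D/n}\,\big(1+\sqrt{D/(nv)}\big)\le2c\varepsilon BD^{3/2}/n,
\]
with an absolute $c$. Here we used $a\le1$, $D\ge\sqrt n$ and $a^2/v=D/2$. For small $c_2$, this bound together with \eqref{U} and \eqref{mainterm} gives $U\ge D^{3/2}/(32n)$.
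\end{proof}

\begin{remark}
For $\varsigma<1/2$ we have $\tau<2\eta+2-2\varsigma$. So a smaller regularization parameter already improves the pointwise order in \eqref{old} for the iterated Lavrentiev method, and KuLSIF suffices if $\eta+\varsigma\le1$. The resulting order is optimal exactly when $\eta+2\varsigma\ge1/2$. Below this line no scheme \eqref{plugin} reaches the order \eqref{new}, while the scheme \eqref{onepass} does.
\end{remark}

\end{document}
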